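\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Id}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\title{Gravitational waves as limits of gravitational solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which vacuum gravitational waves with two commuting Killing fields can be built from Belinski--Zakharov solitons. To each solution on the half plane $t>0$ we attach a real function $\Delta$ of one variable, computed from the Cauchy data. We prove that a smooth solution is a limit of regular $N$-soliton solutions on a given background if and only if it has the same $\Delta$ as the background. In a causal diamond there is no condition: $N$ solitons on any background approximate every $C^s$ solution in the $C^r$ norm with error $O(N^{-(s-r)})$, and this rate is optimal. Finally, solitons on diagonal backgrounds are dense among all solutions, and every wave with a regular axis or horizon at $t=0$ is a limit of solitons on flat space-time.
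\end{abstract}

\section{Introduction}

Solitons entered general relativity in 1978, when Belinski and Zakharov \cite{BZ} and Maison \cite{Mai} found a Lax pair for the vacuum equations with two commuting Killing fields. The method of \cite{BZ} takes a background solution and produces, by linear algebra, a new one with $N$ solitons. It gives many cosmological and cylindrical waves \cite{BV} and, in its stationary version, the Kerr black hole. Manzoni's overview \cite{Man}, which is our starting point, constructs the $N$-soliton metric on a general background and recovers Kerr from two solitons. These families have finitely many parameters, whereas a general wave contains arbitrary functions. It is natural to ask how much of the solution space they fill.

For stationary black holes and for instantons, boundary conditions force a solution to be exactly a soliton solution. This was shown by Varzugin \cite{Var} and Neugebauer and Hennig \cite{NH} in the first case, and recently by Andersson, Dahl and Nilsson \cite{ADN} for toric instantons. Those problems are elliptic and have finite dimensional solution spaces. For the Korteweg--de Vries equation, limits $N\to\infty$ were studied in \cite{GKZ}.

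For gravitational waves, two works are closest to ours. Hauser and Ernst \cite{HE} enlarged the Geroch group by non-analytic transformations and, using generalized Abel transforms, proved that the larger group acts transitively. To apply one of their transformations one has to solve a Riemann--Hilbert problem. Alekseev \cite{Al} showed that solitons act on the monodromy data of a solution by linear-fractional maps with polynomial coefficients. Our spectral data and their transformation law are a form of his.

We show that the finite, algebraic transformations already approximate every wave in a causal diamond, and we find the exact order of the error (Theorem \ref{rate}). On the whole half plane we find a single obstruction and prove that there is no other (Theorem \ref{closure}). Both results hold for every smooth background, with both polarizations, and without smallness or analyticity. To our knowledge they are new even for a flat background.

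In section \ref{tools} we set up the Darboux transform and the spectral transform. In section \ref{main} we prove the two theorems and apply them to flat, Kasner and diagonal backgrounds. Two analytic lemmas are proved in the appendices.

\subsubsection*{Notations}
\begin{itemize}
\item A comma denotes a partial derivative. Subscripts without a comma, as in $P_u$, denote components of a one-form.
\item $\Id$ is the identity matrix and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.
\item For non-integer $\rho$, $C^\rho$ is the H\"older space and $\|\cdot\|_\rho$ is its norm.
\item $C_0^\rho$ consists of the functions on $[0,\ell]$ that remain $C^\rho$ when extended by zero to the left.
\end{itemize}

\section{Darboux transform and spectral transform}\label{tools}

\subsection{Field equations and Lax pair}

We consider the metrics
\begin{equation}
ds^2=f\,(dz^2-dt^2)+t\,\Phi_{ij}\,dx^idx^j,\qquad t>0, \label{metric}
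\end{equation}
where $\Phi(t,z)$ is a real, symmetric, positive $2\times2$ matrix with $\det\Phi=1$. This is the block metric of \cite{BZ,Man}, with the area function $\alpha$ of the Killing orbits taken as the coordinate $t$. If $f<0$, then $t$ is a radius, $z$ is the time, and the wave is cylindrical. With $u=z-t$ and $v=z+t$ the vacuum equations are
\begin{gather}
(t\,\Phi_{,u}\Phi^{-1})_{,v}+(t\,\Phi_{,v}\Phi^{-1})_{,u}=0,\label{eq}\\
d\ln(t^{1/2}|f|)=\tfrac t2\big[\Tr(\Phi_{,v}\Phi^{-1})^2\,dv-\Tr(\Phi_{,u}\Phi^{-1})^2\,du\big].\label{conf}
\end{gather}
By a solution we mean a solution $\Phi$ of \eqref{eq}. Once the constant in \eqref{conf} is fixed, convergence of $\Phi$ in $C^r$, $r>2$, gives convergence of the whole metric in $C^r$ at the same rate.

Choose a frame $V\in SL(2,\mathbb R)$ with $\Phi=VV^T$, and split $V^{-1}dV=Q+P$ into its antisymmetric and symmetric parts. With $D=d+[Q,\cdot\,]$ one always has $D_uP_v=D_vP_u$, and \eqref{eq} becomes
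\begin{equation}
D_uP_v=D_vP_u=\frac{P_v-P_u}{4t}.\label{eqP}
\end{equation}
We use the Lax connection in the form of \cite{Mai,BM}:
\begin{equation}
\A(k)=Q+kP_u\,du+k^{-1}P_v\,dv,\qquad k^2=\frac{w-v}{w-u}.\label{lax}
\end{equation}
Derivatives are always taken at fixed $w$, so that
\begin{equation}
k_{,u}=\frac{k(1-k^2)}{4t},\qquad k_{,v}=-\frac{1-k^2}{4tk}.\label{kode}
\end{equation}
The antisymmetric part of the curvature $d\A+\A\wedge\A$ does not depend on $k$, and it vanishes because $\A(1)=V^{-1}dV$. The symmetric part is
\[
k^{-1}D_uP_v-kD_vP_u-(k^{-1}-k)\frac{P_v-P_u}{4t}.
\]
Hence $\A$ is flat for all $w$ exactly when \eqref{eqP} holds.

We work in compact regions
\begin{equation}
K=\{u_0\le u\le u_1,\ \ v_1\le v\le v_0,\ \ v-u\ge\epsilon\},\qquad 0<\epsilon\le\min(v_0-u_1,\,v_1-u_0).
\end{equation}
The \emph{tip} of $K$ is $o=(u_0,v_0)$. Its \emph{sides} are the null segments $v=v_0$ and $u=u_0$. We call $K$ a \emph{diamond} if $u_1<v_1$ and $\epsilon=v_1-u_1$. We call it a \emph{triangle} if $v_1=u_0+\epsilon<u_1=v_0-\epsilon$. Every compact subset of the half plane lies in a triangle.

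We use the standard existence theory for \eqref{eq}, which is a semilinear wave equation in $1+1$ dimensions (see \cite{Gu,Mon} and \cite[Theorem 1]{HE}). Let $s>2$. Data of class $C^s$ on two crossing null segments, or Cauchy data of class $C^s\times C^{s-1}$ on a segment $z=\mathrm{const}$, determine a unique $C^s$ solution in the part $v-u\ge\epsilon$ of the null rectangle that they span. The solution is a locally Lipschitz function of the data. There is no blow-up because \eqref{eqP} gives linear differential inequalities for $|P_u|$ and $|P_v|$.

\subsection{The $N$-soliton solution with the Darboux transform}\label{darboux}

Solitons with real poles have singular null fronts \cite{BV,Man}, so we use only complex conjugate pairs of poles. We write the construction of \cite{BZ} with the usual elementary factors of dressing theory \cite{TU}, which make its regularity evident.

Fix $w_1\notin\mathbb R$, and let $a(u,v)$ be one of the two branches of $k$ at $w=w_1$. It is never real or purely imaginary. Let $m\neq0$ solve $dm=-\A(a)m$, and let $\Pi$ be the orthogonal projector of $\mathbb C^2$ onto $m$. Put
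\begin{equation}
b(k)=\Id-\Pi+\frac{k-a}{k+\bar a}\,\Pi,\qquad \A'=(b\A-db)\,b^{-1}.\label{elem}
\end{equation}
Since $b(a)=\Id-\Pi$, the residue of $\A'$ at $k=a$ is proportional to $\big((\Id-\Pi)\A(a)+d\Pi\big)\Pi$. It vanishes because $(d\Pi)m=(\Id-\Pi)dm$. The identity $b(-\bar k)^\dagger b(k)=\Id$ preserves the symmetry $\A(-\bar k)^\dagger=-\A(k)$, so there is no pole at $-\bar a$ either. By \eqref{kode} and $b(\infty)=\Id$, the only possible singularities are a simple pole of $\A'_u$ at $\infty$ and a simple pole of $\A'_v$ at $0$. Thus $\A'$ is flat and depends on $k$ as in \eqref{lax}.

Now take such data $(a_j,m_j)$, $j=1,\dots,N$, for $\A$. Assume that the $w_j$ are distinct and that the set of data is invariant under complex conjugation. Let $\chi=b_N\cdots b_1$, where $b_j$ is built from $a_j$ and the vector $(b_{j-1}\cdots b_1)(a_j)\,m_j$. The kernel of $\chi(a_j)$ is spanned by $m_j$, and $\chi(-\bar k)^\dagger\chi(k)=\Id$. Therefore
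\begin{equation}
\chi=\Id-\sum_l\frac{n_lm_l^\dagger}{k+\bar a_l},\qquad m_j=\sum_l n_l\Gamma_{lj},\qquad \Gamma_{lj}=\frac{m_l^\dagger m_j}{\bar a_l+a_j}.\label{chi}
\end{equation}
The matrix $\Gamma$ is invertible everywhere. Indeed, $\Gamma c=0$ gives $\sum_jc_jm_j=0$ and then $\sum_j\Gamma_{lj}a_jc_j=0$. A nonzero kernel would thus be invariant under $\diag(a_j)$ and contain a coordinate vector, contrary to $\Gamma_{jj}\ne0$.

So $\chi$ depends only on the set of data, and hence has real coefficients. The traceless part of $(\chi\A-d\chi)\chi^{-1}$ is then a flat connection of the form \eqref{lax} with real $P,Q$. Setting $k=1$, we see that it belongs to the frame
\begin{equation}
V'=\sqrt{\det\chi(1)}\;V\chi(1)^{-1}.\label{frame}
\end{equation}
Thus $\Phi'=V'V'^T$ is a solution, smooth wherever $\Phi$ is. From $\chi(1)^{-1}=\chi(-1)^\dagger$ and \eqref{chi} we get
\begin{equation}
\Phi'=\Big(\prod_j\frac{1-a_j}{1+a_j}\Big)\,V\Big[\Id+2\sum_{j,l}\frac{(\Gamma^{-1})_{jl}\,m_jm_l^\dagger}{(1-a_j)(1-\bar a_l)}\Big]V^T.\label{BZ}
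\end{equation}
This is the physical $N$-soliton solution of \cite{BZ} and \cite[paragraph 3.1]{Man}, with poles $\lambda_j=t(1-a_j)/(1+a_j)$ and vectors $m^{(j)}=V^{-T}m_j$.

We call the case $N=2$ a \emph{step}. Given a smooth background $\Phi_b$, let $\Sol_N(\Phi_b)$ be the set of solutions reached from it in at most $N/2$ steps, and let $\Sol(\Phi_b)$ be the union over $N$. Different steps may use the same $w_j$, which corresponds to fused poles. Each step depends continuously on its parameters, so the $w_j$ can be made distinct at the price of an arbitrarily small change on compact sets. All our approximations can therefore be taken in the form \eqref{BZ}.

Two further remarks will be needed. First, the construction is local. If two backgrounds agree on $K$, then their soliton solutions have the same restrictions to $K$, since the vectors $m$ solve the same linear equations there.

Second, at one point $o$ we may prescribe $m\ne0$ freely, and $a$ freely off the two axes. If $m(o)$ is real, with projector $\Pi$, the step has
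\begin{equation}
\chi|_o=\Id-\Pi+\frac{(k-a)(k-\bar a)}{(k+a)(k+\bar a)}\,\Pi,\label{realstep}
\end{equation}
whatever the solution to which it is applied.

\subsection{Spectral data and the invariant $\Delta$}\label{spectral}

Identify $su(2)$ with $\mathbb R^3$ through $\langle X,Y\rangle=-\frac12\Tr XY$. We call $\ee=i\sigma_2$ vertical, and the plane of $i\sigma_1,i\sigma_3$ horizontal. A unitary matrix $\chi$ acts by conjugation as a rotation $\Ad\chi$.

Fix a real $w$. In the wedge $u<w<v$ we have $k=i\kappa$ with $\kappa=\sqrt{(v-w)/(w-u)}$, and $\A$ takes values in $su(2)$. The equation
\begin{equation}
dn=-[\A,n]\label{transport}
\end{equation}
therefore transports vectors by rotations. In the coordinates $(y,v)$, where $u=w-y^2$, the connection is regular up to the edge $u=w$. Along that edge it reduces to $Q$, which commutes with $\ee$. Hence \eqref{transport} has a unique solution $n_-$ equal to $\ee$ on $u=w$. Likewise it has a unique solution $n_+$ equal to $\ee$ on $v=w$. The number
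\begin{equation}
\Delta(w)=\langle n_-,n_+\rangle\in[-1,1]
\end{equation}
is constant in the wedge and does not depend on the frame.

It can be computed on any line $t=\mathrm{const}$. Setting $z=w+t\cos\vartheta$ in \eqref{transport} gives
\begin{equation}
\frac{dn}{d\vartheta}=-t\,\big[\,iP_t-i\cos\vartheta\,P_z-\sin\vartheta\,Q_z\,,\,n\,\big],\qquad n(0)=\ee,\qquad \Delta(w)=\langle n(\pi),\ee\rangle.\label{Delta}
\end{equation}

For a step, $\chi(i\kappa)$ is unitary. It equals $\Id$ on $u=w$, where $k=\infty$. On $v=w$, where $k=0$, it is real with determinant one, so it commutes with $\ee$. Consequently
\begin{equation}
n'_\pm=\Ad\chi(i\kappa)\,n_\pm,\qquad \Delta'=\Delta.\label{law}
\end{equation}

The \emph{spectral data} of a solution on $K$ are the values of $n_\pm$ at the tip. They are two curves on the unit sphere,
\[
S_-(w),\quad w\in[u_0,u_1],\qquad\qquad S_+(w),\quad w\in[v_1,v_0],
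\]
and they depend on the frame only through $V(o)$. Each is determined by the data on one side. We discuss $S_-$; the other curve is treated in the same way after reflecting $z$.

On the side $v=v_0$ choose the frame with $Q_u=0$, and call $p=[iP_u,\ee]$ the \emph{potential}. It is a horizontal vector. We have $V_{,u}=VP_u=\frac12\Phi_{,u}\Phi^{-1}V$. So, for given $V(o)$, data of class $C^s$ correspond to potentials of class $C^{s-1}$, and the correspondence is locally Lipschitz in both directions.

Shift $[u_0,u_1]$ to $[0,\ell]$, and let $L(p)$ be the infinitesimal rotation with horizontal axis such that $L(p)\ee=p$. With the positive function $c(w)=2\sqrt{v_0-w}$, equation \eqref{transport} gives $S_-=U_p\ee$, where
\begin{equation}
U_{,y}=c(w)\,L\big(p(w-y^2)\big)\,U,\qquad U(0,w)=\Id,\qquad U_p(w)=U(\sqrt w,w).\label{U}
\end{equation}
This is a nonlinear Abel transform. The next lemma says that it gains exactly half a derivative. It is proved in appendix \ref{appA}.

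\begin{lemma}\label{abel}
Let $\rho>1$ and $2\rho\notin\mathbb Z$.
\begin{itemize}
\item[(a)] The map $p\mapsto U_p-\Id$ is analytic from $C_0^\rho$ to $C_0^{\rho+1/2}$.
\item[(b)] If $p,p'\in C^1[0,\ell]$ and $U_p\ee=U_{p'}\ee$ on $[0,\ell']$, then $p=p'$ on $[0,\ell']$.
\item[(c)] Let $p\in C_0^{\rho'}$ for some $\rho'>\rho$. If $S$ is a curve on the unit sphere and $S-U_p\ee$ is small enough in $C_0^{\rho+1/2}$, then $S=U_{p'}\ee$ for some $p'\in C_0^\rho$ with
\[
\|p'-p\|_\rho\le C\,\|S-U_p\ee\|_{\rho+1/2}.
\]
\end{itemize}
\end{lemma}

\section{Limits of gravitational solitons}\label{main}

By \eqref{law}, solitons apply one and the same rotation to $S_-(w)$ and $S_+(w)$. In a triangle the domains of the two curves overlap, and the angle between them cannot be changed. In a diamond the domains are disjoint. This is the reason for the difference between our two results.

\begin{theorem}\label{closure}
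Let $\Phi$ and $\Phi_b$ be smooth solutions on the half plane $t>0$, with invariants $\Delta$ and $\Delta_b$. The following are equivalent.
\begin{itemize}
\item[(i)] A sequence in $\Sol(\Phi_b)$ converges to $\Phi$ with all derivatives, uniformly on compact sets.
\item[(ii)] A sequence in $\Sol(\Phi_b)$ converges to $\Phi$ in $C^1$ on compact sets.
\item[(iii)] $\Delta(w)=\Delta_b(w)$ for all real $w$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{rate}
Let $\Phi_b$ be any smooth solution on the half plane, let $K$ be a diamond, and let $2<r<s$ with $2r,2s\notin\mathbb Z$. Put
\[
E_N(\Phi)=\inf_{\Phi'\in\Sol_N(\Phi_b)}\|\Phi-\Phi'\|_{C^r(K)}.
\]
\begin{itemize}
\item[(i)] For every solution $\Phi\in C^s(K)$ there is a $C$ such that $E_N(\Phi)\le CN^{-(s-r)}$ for all $N\ge1$.
\item[(ii)] There are a solution $\Phi\in C^s(K)$ and $c>0$ such that $E_N(\Phi)\ge cN^{-(s-r)}$ for all $N\ge1$.
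\end{itemize}
\end{theorem}

Throughout this section $r$ and $s$ are as in Theorem \ref{rate}, and
\[
\tau=r-\tfrac12,\qquad \tau'=s-\tfrac12 .
\]

\subsection{Construction of the approximating solitons}\label{construction}

We first reduce to solutions that equal $\Id$ near the tip. Enlarge $K$ to $\tilde K$ by moving the tip to $\tilde o=(u_0-1,v_0+1)$, keeping $u_1,v_1,\epsilon$. We claim that every $C^s$ or smooth solution on $K$ extends to a solution of the same class on $\tilde K$ that equals $\Id$ near $\tilde o$.

Extend the data arbitrarily along the two null lines through $o$, and solve. The null square with opposite corners $o$ and $\tilde o$ has a diagonal $z=\mathrm{const}$. Cut off the Cauchy data of $\ln\Phi$ on this diagonal, so that they are unchanged near $o$ and vanish near $\tilde o$. Solve in the square with these data. The result is unchanged near $o$, so it gives a new extension of the data along the two null lines. Solving once more proves the claim, by uniqueness.

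We apply this to both $\Phi$ and $\Phi_b$. By locality, the soliton solutions on the original region are not affected. We then drop the tildes, take $V(o)=\Id$, and say that the solutions are \emph{prepared}. Their potentials vanish near the tip, so $S_-=\ee$ near $u_0$ and $S_+=\ee$ near $v_0$. We write $S^b_\pm$ for the spectral data of the background.

\begin{lemma}\label{key}
Let $\Phi\in C^s$ and $\Phi_b\in C^\infty$ be prepared solutions on $K$. There are $\eta_0,C>0$, independent of $\Phi_b$, with the following property. Let $R:[u_0,v_0]\to SO(3)$ be of class $C^{\tau'}$ and equal to $\Id$ near both ends, and suppose that
\[
\|RS^b_\pm-S_\pm\|_\tau\le\eta\le\eta_0 .
\]
Then there are $\Phi_N\in\Sol_N(\Phi_b)$ with $\|\Phi_N-\Phi\|_r\le C\eta+O(N^{-(s-r)})$ as $N\to\infty$.
\end{lemma}

\begin{proof}
\emph{Reduction to fixed axes.} We may assume that the loop $R$ is contractible. If it is not, multiply it on the right by a full turn about $\ee$, performed in a short interval near $u_0$. There $S_-^b=\ee$ and $S^b_+$ is not defined, so the hypothesis is unchanged.

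Subdividing a contraction, we write $R$ as a finite product of $C^{\tau'}$ loops that are uniformly close to $\Id$ and equal to $\Id$ near the ends. Each of them is a product of three rotations about the coordinate axes, whose angles are $C^{\tau'}$ and compactly supported in $(u_0,v_0)$. The vertical rotation can be written with horizontal ones. To do so, take the rotation by the same angle about one horizontal axis, and conjugate it by a rotation about the other whose angle is compactly supported and equals $\pi/2$ on the support of the first angle. Thus $R$ is a finite product of factors
\begin{equation}
\Ad\big(\Id-\Pi+e^{i\varphi(w)}\Pi\big),\label{factor}
\end{equation}
where $\Pi$ is a constant real projector and $\varphi\in C^{\tau'}$ is real and compactly supported.

\emph{Approximation of one factor.} At the tip put
\[
\xi=\frac{1+k^2}{1-k^2}=\frac{2w-u_0-v_0}{v_0-u_0},\qquad \nu=\frac{2k}{1-k^2}.
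\]
For $k=i\kappa$ with $\kappa>0$ we have $\xi\in(-1,1)$ and $\nu=i\sqrt{1-\xi^2}$. Fix an integer $M>\tau+1$. By Jackson's theorem \cite{DL} there are real polynomials $X,Y$ of degree at most $n$ that approximate
\[
\frac{\cos(\varphi/4)-1}{(1-\xi^2)^M}\qquad\text{and}\qquad\frac{\sin(\varphi/4)}{(1-\xi^2)^{M+1/2}}
\]
in $C^\tau[-1,1]$ with error $O(n^{-(\tau'-\tau)})=O(n^{-(s-r)})$. With $J=2M+n+2$ and $\varepsilon>0$, define
\begin{equation}
T=1+(1-\xi^2)^M\big(X(\xi)+\nu Y(\xi)\big),\qquad q(k)=(1-k^2)^{2J}\big(T^2+\varepsilon\nu^{2J}\big).
\end{equation}
The function $T$ is real and rational in $k$, and equals $1$ at $k=0$ and $k=\infty$. Its only poles are at $k=\pm1$, and their order is less than $J$. Hence
\[
q=\big((1-k^2)^JT\big)^2+\varepsilon(2k)^{2J}
\]
is a real monic polynomial of degree $4J$. It is positive on the real axis, and $q(1)=q(-1)$.

For $k=i\kappa$ the function $T$ approximates $e^{i\varphi/4}$. So, for large $n$ and sufficiently small $\varepsilon=\varepsilon(n)$, the polynomial $q$ has no imaginary root, and
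\begin{equation}
\Big\|\frac{q(i\kappa)}{q(-i\kappa)}-e^{i\varphi}\Big\|_\tau=O(n^{-(s-r)}).\label{scalar}
\end{equation}
Because of the powers of $1-\xi^2$, the difference in \eqref{scalar} remains $C^\tau$ when extended by zero beyond both ends.

The roots of $q$ form $2J$ conjugate pairs off the two axes. We perform one step \eqref{realstep} for each pair. The product of these steps at the tip is
\[
\Id-\Pi+\frac{q(k)}{q(-k)}\,\Pi .
\]
It approximates the matrix in \eqref{factor}, and it equals $\Id$ at $k=1$.

\emph{Return to the metric.} Treating all the factors of $R$ in turn gives a soliton solution $\Phi_N$, where we may take $n$ proportional to $N$. By \eqref{frame} its frame at the tip is $\Id$. By \eqref{law} and \eqref{scalar}, its spectral data differ from $S_\pm$ by at most $\eta+O(N^{-(s-r)})$ in $C_0^\tau$.

Lemma \ref{abel}(c), with $\rho=r-1$, gives potentials that have these spectral data and are close to those of $\Phi$. By Lemma \ref{abel}(b) they are the potentials of $\Phi_N$. So the data of $\Phi_N$ and $\Phi$ on the two sides differ by $C\eta+O(N^{-(s-r)})$ in $C^r$. Lipschitz dependence on the data gives the same bound in $K$.
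\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}(i)]
Prepare the two solutions. On $[u_0,u_1]$ put $R=U_pU_{p_b}^{-1}$, where $p$ and $p_b$ are their potentials. Define $R$ on $[v_1,v_0]$ in the same way from the other side. By Lemma \ref{abel}(a), both pieces are $C^{\tau'}$. Since $u_1<v_1$, we can join them across the gap. Now apply Lemma \ref{key} with $\eta=0$.
\end{proof}

\subsection{The closure of the soliton family}

In a triangle we need one more fact, to handle the points where $S_-=\pm S_+$. At such points a smooth rotation that matches both curves exactly need not exist. The proof is in appendix \ref{appB}.

\begin{lemma}\label{phase}
Let $F,G$ be smooth complex functions on a compact interval with $|F|=|G|$. For every integer $j\ge1$, there are smooth real functions $\varphi$ that make $\|e^{i\varphi}G-F\|_{C^j}$ arbitrarily small.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{closure}]
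Clearly (i) implies (ii). Formula \eqref{Delta} with $V=\Phi^{1/2}$ shows that $\Delta(w)$ is continuous under local $C^1$ convergence. So (ii) implies (iii), by \eqref{law}.

Assume (iii). By a diagonal argument, it suffices to approximate $\Phi$ in $C^r$ on a triangle, for arbitrarily large $r$. Prepare the two solutions. The domains of $S_-$ and $S_+$ overlap in $O=[v_1,u_1]$. For $w\in O$ the wedge can be crossed inside the original triangle, so preparation does not change $\Delta(w)$. Hence
\begin{equation}
\langle S_-,S_+\rangle=\langle S^b_-,S^b_+\rangle\quad\text{on }O.\label{angle}
\end{equation}
Equivalently, the unit vectors $U_p^{-1}S_+$ and $U_{p_b}^{-1}S^b_+$ have the same vertical component. Their horizontal parts, regarded as complex functions $F$ and $G$, thus have the same modulus.

Take $\varphi$ from Lemma \ref{phase}, with $j>\tau$. Extend it smoothly to $[u_0,u_1]$ so that it vanishes near $u_0$. Let $Z(\varphi)$ be the rotation by $\varphi$ about $\ee$, and put
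\[
R=U_p\,Z(\varphi)\,U_{p_b}^{-1}\quad\text{on }[u_0,u_1].
\]
Then $RS^b_-=S_-$, and $RS^b_+$ is as close as we wish to $S_+$ in $C^j(O)$.

It remains to extend $R$ to the right. First extend $RS_+^b$ from $O$ to a smooth spherical curve $S'$ on $[v_1,v_0]$ that is still close to $S_+$ in $C^j$ and equals $\ee$ near $v_0$. Write $S'=W\ee$ and $S^b_+=W_b\ee$, with smooth rotations $W,W_b$ equal to $\Id$ near $v_0$. On $O$ we have $R=WZ(\psi)W_b^{-1}$ for some smooth angle $\psi$. Extend $\psi$ so that it vanishes near $v_0$.

The resulting $R$ satisfies the hypotheses of Lemma \ref{key} with $\eta$ as small as we like. This proves (i).
\end{proof}

In particular, any continuous function of a smooth solution that is unchanged by all steps depends only on $\Delta$.

\subsection{Optimality of the rate}

We prove Theorem \ref{rate}(ii) by a sign-pattern argument, of a kind familiar in nonlinear approximation \cite{War}. Here the solutions are not prepared. Choose a compact interval $I\subset(u_0,u_1)$ and a unit vector $E$ such that $S^b_-\ne\pm E$ on $I$. We need two consequences of Lemma \ref{abel} for potentials that do not vanish at the tip.
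\begin{itemize}
\item[(A)] The map $p\mapsto S_-|_I$ is locally Lipschitz from $C^{r-1}$ to $C^\tau(I)$.
\item[(B)] Every spherical curve that is close to $S^b_-$ in $C^{\tau'}$, and equal to it outside $I$, comes from a $C^{s-1}$ potential.
\end{itemize}
To see this, extend the potentials by a bounded linear operator to $[u_0-1,u_1]$, so that they vanish near the left end. For $w>u_0$ this multiplies $U_p(w)$ on the left by the transport across $[u_0-1,u_0]$. That factor is smooth in $w\in I$ and locally Lipschitz in $p$. So (A) follows from Lemma \ref{abel}(a). Statement (B) follows from part (c), because by part (b) the new potential is unchanged to the left of $I$.

Use $\kappa$, evaluated at the tip, as the coordinate on $I$. Let $\mathcal F_N$ be the set of functions $\langle E,S'_-\rangle$ on $I$ that come from elements of $\Sol_N(\Phi_b)$, in any frame. By \eqref{law}, each $F\in\mathcal F_N$ is a combination of the three components of $S^b_-$. The coefficients are real polynomials of degree at most $2N$, divided by the positive polynomial $G(\kappa)=\prod_l|i\kappa+\bar a_l|^2$.

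Let $j=\lfloor\tau\rfloor$ and $\delta_hF(\kappa)=F(\kappa+h)-F(\kappa)$. Fix $h$ and a smooth function $F_*$. Then
\begin{equation}
\big(G(\kappa)\,G(\kappa+h)\big)^{j+1}\;\delta_h(F-F_*)^{(j)}(\kappa)\label{space}
\end{equation}
is a combination of a fixed number of fixed functions, with polynomial coefficients of degree at most $4N(j+1)$. As $F$ runs over $\mathcal F_N$, it stays in a linear space of dimension at most $C_0N$. The integer $C_0$ depends only on $j$.

Divide $I$ into $C_0N+1$ intervals of length $2h$, with left ends $\kappa_l$. By counting dimensions, some nonzero combination $\sum_lc_l\,\mathrm{ev}_{\kappa_l}$ of evaluations annihilates that space. Choose signs $\varepsilon_l=\pm1$ with $\varepsilon_lc_l=|c_l|$. Since $G>0$, for each $F\in\mathcal F_N$ there is an $l$ such that
\[
\varepsilon_l\,\delta_h(F-F_*)^{(j)}(\kappa_l)\le0 .
\]
Fix $B\in C_c^\infty(0,2)$ with $B^{(j)}(1)=1$, and put
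\begin{equation}
F_{**}=F_*+\eta\,h^{\tau'}\sum_l\varepsilon_l\,B\Big(\frac{\kappa-\kappa_l}{h}\Big).\label{bump}
\end{equation}
For that $l$ we get $|\delta_h(F_{**}-F)^{(j)}(\kappa_l)|\ge\eta h^{\tau'-j}$. Therefore
\begin{equation}
\|F_{**}-F\|_\tau\ge\eta\,h^{s-r}\quad\text{for all }F\in\mathcal F_N.\label{far}
\end{equation}

Start from $F_0=\langle E,S^b_-\rangle$ and apply \eqref{bump} successively with $N=\Lambda,\Lambda^2,\dots$, where $\Lambda$ is a large integer. The $i$-th increment has a scale $h_i$ comparable to $\Lambda^{-i}$, and its derivative of order $d$ is $O(\eta h_i^{\tau'-d})$. Since $\tau'$ is not an integer, the lacunary sum of the increments belongs to $C^{\tau'}$, has norm $O(\eta)$, and is supported in $I$. Call the limit function $F_\infty$.

The $i$-th increment has $C^\tau$ norm at most $C\eta h_i^{s-r}$. If $\Lambda$ is large, the later increments thus have total $C^\tau$ norm at most $\frac12\eta h_i^{s-r}$. By \eqref{far}, the distance from $F_\infty$ to $\mathcal F_N$ is at least $cN^{-(s-r)}$ for $N=\Lambda^i$. The same holds for all $N$, with a smaller $c$, because the sets $\mathcal F_N$ increase.

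For small $\eta$, move $S^b_-$ along the meridians through $E$ to obtain a curve $S_-$ with $\langle E,S_-\rangle=F_\infty$ on $I$. By (B) it comes from $C^s$ data on the side $v=v_0$. Keep the background data on the other side, and let $\Phi\in C^s(K)$ be the solution.

If $\Phi'\in\Sol_N(\Phi_b)$ is within a small distance $\delta$ of $\Phi$ in $C^r$, it has a frame at the tip within $C\delta$ of that of $\Phi$. By (A), some element of $\mathcal F_N$ is then within $C\delta$ of $F_\infty$ in $C^\tau(I)$. Hence $C\delta\ge cN^{-(s-r)}$, and Theorem \ref{rate} is proved.

\subsection{Flat, Kasner and diagonal backgrounds}

Suppose that, in some frame and locally uniformly in $z$,
\begin{equation}
tP_t\to\tfrac12\beta(z)\sigma_3,\qquad tP_z\to0,\qquad tQ_z\to0\qquad\text{as }t\to0.\label{kasner}
\end{equation}
Letting $t\to0$ in \eqref{Delta} gives a uniform rotation about a horizontal axis, so that
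\begin{equation}
\Delta(w)=\cos\pi\beta(w).\label{cos}
\end{equation}
For the Kasner background $\Phi_b=\diag(t^\beta,t^{-\beta})$, the limits of solitons are therefore exactly the solutions with $\Delta\equiv\cos\pi\beta$. Two Kasner backgrounds have the same limits if and only if $\beta'\equiv\pm\beta$ modulo $2$. Flat space-time is the case $\beta=1$.

\begin{corollary}
The limits of regular solitons on the flat background $\diag(t,t^{-1})$ are exactly the smooth solutions with $\Delta\equiv-1$. They include every solution on the half plane with a regular axis or horizon at $t=0$, that is, with
\[
t\,\Phi_{ij}dx^idx^j=t^2e^{-2\psi}(dx^1)^2+e^{2\psi}(dx^2+t^2\omega\,dx^1)^2,
\]
where $\psi$ and $\omega$ are smooth up to $t=0$.
\end{corollary}

\begin{proof}
The frame
\[
V=\begin{pmatrix}1&t^2\omega\\0&1\end{pmatrix}\begin{pmatrix}t^{1/2}e^{-\psi}&0\\0&t^{-1/2}e^{\psi}\end{pmatrix}
\]
satisfies $V^{-1}dV=\sigma_3\,dt/(2t)+O(1)$. So \eqref{kasner} holds with $\beta=1$.
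\end{proof}

No single background reaches all solutions on the half plane. However, it is enough to allow the diagonal backgrounds $\diag(e^\phi,e^{-\phi})$, for which \eqref{eq} is the linear equation $\phi_{,t,t}+\phi_{,t}/t=\phi_{,z,z}$.

\begin{corollary}
Every smooth solution on the half plane is a limit, with all derivatives on compact sets, of regular soliton solutions on diagonal backgrounds.
\end{corollary}

\begin{proof}
For any smooth $\beta$, Poisson's solution
\[
\phi=\frac1\pi\int_0^\pi\beta(z+t\cos\vartheta)\,\ln(t\sin^2\vartheta)\,d\vartheta
\]
gives a diagonal background that satisfies \eqref{kasner}.

Given $\Phi$ and a triangle, prepare $\Phi$. A generic small perturbation of the curve $U_p^{-1}S_+$ misses the two points $\pm\ee$. So there is a smooth spherical curve $\tilde S_+$, arbitrarily close to $S_+$ and equal to $\ee$ near $v_0$, with $\tilde S_+\ne\pm S_-$ on $O$. Then $\langle S_-,\tilde S_+\rangle=\cos\pi\beta$ on $O$ for a smooth function $\beta$, which we extend to $\mathbb R$.

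For the corresponding diagonal background, \eqref{angle} holds with $\tilde S_+$ in place of $S_+$. The construction in the proof of Theorem \ref{closure} gives a rotation $R$ with $RS^b_-=S_-$ and with $RS_+^b$ close to $\tilde S_+$, hence close to $S_+$. Lemma \ref{key} applies, since its constants do not depend on the background.
\end{proof}

\section{Conclusions}

Up to closure, the $N$-soliton formula on any one background is the general solution of \eqref{eq} in a causal diamond. To reach accuracy $\delta$ in $C^r$ for a $C^s$ wave, a number of solitons of order $\delta^{-1/(s-r)}$ is sufficient, and for some waves it is necessary. On the whole half plane, the closure of the soliton family is the set of solutions with the same function $\Delta$ as the background.

Our convergence is on compact subsets of $t>0$, and we make no claim up to the boundary $t=0$ or at infinity. We have also kept the block form \eqref{metric}, so the problem raised in \cite{Man} of removing this restriction is not addressed here.

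\appendix

\section{The nonlinear Abel transform}\label{appA}

Here we prove Lemma \ref{abel}. Let
\[
(Af)(w)=\int_0^w\frac{f(x)}{\sqrt{w-x}}\,dx,\qquad\text{so that}\qquad (A^2f)(w)=\pi\int_0^wf(x)\,dx .
\]
By the theorem of Hardy and Littlewood \cite{HL,SKM}, $A$ is an isomorphism from $C_0^\rho$ onto $C_0^{\rho+1/2}$ for $0<\rho<\frac12$. The formula for $A^2$ extends this to all $\rho>0$ with $2\rho\notin\mathbb Z$.

\emph{Part (a).} Write $\rho=j+\gamma$, with $j\ge1$ an integer and $0<\gamma<1$. Allow $p$ to be complex, and extend it by zero to the left. Then $U_p(w)=U(\sqrt\ell,w)$, and this formula gives $U_p=\Id$ for $w\le0$.

The solution of a linear differential equation is an entire function of its coefficient in $C[0,\sqrt\ell]$, bounded on bounded sets. The coefficient in \eqref{U} is a $C^\rho$ function of $w$ with values in that space. Differentiate $j$ times and put $f=p^{(j)}\in C_0^\gamma$. Up to terms of class $C^{1+\gamma}$, the derivative $U_p^{(j)}(w)$ equals
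\[
\int_0^{\sqrt\ell}M(y,w)\,f(w-y^2)\,dy,\qquad M(y,w)h=c(w)\,U_p(w)\,U(y,w)^{-1}L(h)\,U(y,w).
\]
Both $M$ and $M_{,y}$ are of class $C^{1+\gamma}$, by \eqref{U}. Hence $M(y,w)=M(0,w)+yM_1(y,w)$ with $M_1\in C^{1+\gamma}$.

The first term contributes $\frac12M(0,w)(Af)(w)$, which is $C^{\gamma+1/2}$. For the second term, change variable to $x=w-y^2$ and differentiate in $w$. The derivative of its contribution is
\[
\tfrac12M_1(0,w)f(w)+\int_0^{\sqrt\ell}\big(\tfrac12M_{1,y}+yM_{1,w}\big)(y,w)\,f(w-y^2)\,dy,
\]
which is $C^\gamma$. Thus $U_p-\Id\in C_0^{\rho+1/2}$, with a bound that is uniform on bounded sets of $p$. A locally bounded map whose point evaluations are holomorphic is holomorphic. This proves (a).

\emph{Part (b).} Let $U,U'$ solve \eqref{U} for $p,p'$, and let $\pr$ be the horizontal projection. Integrating $(U^{-1}U')_{,y}=c\,U^{-1}L(p'-p)U'$ gives
\begin{equation}
H_p(p'):=\pr\big(U_p^{-1}U_{p'}\ee\big)=\frac{c(w)}2\int_0^w\frac{\mathcal K(x,w)\,(p'-p)(x)}{\sqrt{w-x}}\,dx.\label{diff}
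\end{equation}
Here $\mathcal K(x,w)h=\pr(U^{-1}L(h)U'\ee)$, evaluated at $y=\sqrt{w-x}$. In particular $\mathcal K(w,w)=\Id$.

The kernel has no square root singularity. Indeed, $U(\sqrt{w-x},w)$ is the value at $\theta=1$ of the solution of
\[
\frac{dY}{d\theta}=y\,c(w)\,L\big(p(w-\theta^2(w-x))\big)\,Y,\qquad Y(0)=\Id,
\]
with $y=\sqrt{w-x}$, and similarly for $U'$. Regard $y$ for a moment as an independent parameter. The resulting kernel is entire in $y$. Changing $y$ to $-y$ conjugates $Y$ by the half turn about $\ee$. This half turn reverses the signs of both $L(h)$ and $\pr$, so the kernel is even in $y$. It is therefore an entire function of $y^2=w-x$, and $\mathcal K$ is $C^d$ on $0\le x\le w\le\ell$ whenever $p$ and $p'$ are $C^d$.

Applying $A$ to \eqref{diff} and differentiating, we obtain
\begin{equation}
\frac1\pi\frac d{dw}A\Big(\frac2c\,H_p(p')\Big)=(p'-p)(w)+\int_0^w\mathcal K_{1,w}(x,w)\,(p'-p)(x)\,dx,\label{volterra}
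\end{equation}
where
\[
\mathcal K_1(x,w)=\frac1\pi\int_0^1\frac{\mathcal K\big(x,x+\theta(w-x)\big)}{\sqrt{\theta(1-\theta)}}\,d\theta .
\]
The Volterra kernel in \eqref{volterra} is bounded. If $H_p(p')=0$ on $[0,\ell']$, Gronwall's inequality gives $p'=p$ there.

\emph{Part (c).} By (a), $H_p$ is an analytic map from $C_0^\rho$ to $C_0^{\rho+1/2}$. Moreover, the operator
\[
T_p=A^{-1}\circ\frac2c\circ DH_p(p)
\]
on $C_0^\rho$ depends continuously on $p\in C_0^\rho$ in the operator norm. It is the Volterra operator of \eqref{volterra}, with the kernel computed at $p'=p$, so it is injective.

For smooth $p$ the kernel is smooth, and $T_p-\Id$ is compact. Since $p\in C_0^{\rho'}$ is a limit in $C_0^\rho$ of smooth potentials, $T_p-\Id$ is compact in our case too. By the Fredholm alternative, $DH_p(p)$ is an isomorphism.

The inverse function theorem now solves $H_p(p')=\pr(U_p^{-1}S)$, with the stated bound. The unit vectors $U_p^{-1}U_{p'}\ee$ and $U_p^{-1}S$ are both close to $\ee$ and have the same horizontal part. So they are equal, and $S=U_{p'}\ee$.

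\section{Functions with the same modulus}\label{appB}

Here we prove Lemma \ref{phase}. Let $\mathcal Z$ be the closed set where $|F|^2=|G|^2$ vanishes to infinite order. Both $F$ and $G$ vanish to infinite order there. Outside $\mathcal Z$ their zeros have equal finite orders, so $F/G$ extends smoothly and has modulus one. On each component of the complement we can thus write $F=e^{i\varphi}G$ with $\varphi$ smooth. If $\mathcal Z$ is empty, we are done.

Otherwise, take a small $\delta>0$. On the $3\delta$-neighbourhood of $\mathcal Z$, the $C^j$ norms of $F$ and $G$ tend to zero with $\delta$. We set $\varphi=0$ except on the finitely many components longer than $3\delta$. On those we keep the exact phase, but modify it within $\delta$ of each end that belongs to $\mathcal Z$.

Place such an end at $0$, with the component to its right. Let $H=|G(x)|>0$ be the maximum of $|G|$ on $[0,\delta]$, and put $n=j+1$. Extend $F$ and $G$ by zero to the left of $0$. The Landau--Kolmogorov inequality on the half line $(-\infty,\delta]$ gives
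\[
|F^{(d)}|+|G^{(d)}|\le CH^{1-d/n},\qquad 0\le d\le n,
\]
with $C$ independent of $\delta$. Put $l=cH^{1/n}$ with a small constant $c$. Then $|G|\ge H/2$ on $[x-l,x]$, and in particular $x-l>0$. On this interval the derivative of order $d$ of $F/G$ is $O(l^{-d})$. Hence $\varphi-\varphi(x)=O(1)$, and $\varphi^{(d)}=O(l^{-d})$ for $1\le d\le j$.

Use a cutoff at scale $l$ to make $\varphi$ equal to the constant $\varphi(x)$ near $x-l$, leaving it unchanged near $x$. The bounds persist. So the derivatives of $e^{i\varphi}G$ up to order $j$ on $[x-l,x]$ are $O(Hl^{-j})=O(H^{1/n})$, which tends to zero with $\delta$.

Continue $\varphi$ to the left as a constant, and bring it to zero on an interval $[\delta',2\delta']$ with $2\delta'<x-l$. Since $G$ vanishes to infinite order at $0$, the cost of this last change tends to zero with $\delta'$. The resulting $\varphi$ is smooth on the whole interval and has the required property.

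\begin{thebibliography}{99}
\bibitem{Man} F. Manzoni, \emph{Soliton solutions and gravitational solitons: an overview}, arXiv:2102.11259.
\bibitem{BZ} V. A. Belinski and V. E. Zakharov, \emph{Integration of the Einstein equations by means of the inverse scattering problem technique and construction of exact soliton solutions}, Sov. Phys. JETP \textbf{48} (1978) 985.
\bibitem{Mai} D. Maison, \emph{Are the stationary, axially symmetric Einstein equations completely integrable?}, Phys. Rev. Lett. \textbf{41} (1978) 521.
\bibitem{BV} V. Belinski and E. Verdaguer, \emph{Gravitational Solitons}, Cambridge University Press (2001).
\bibitem{Var} G. G. Varzugin, \emph{Equilibrium configuration of black holes and the inverse scattering method}, Theor. Math. Phys. \textbf{111} (1997) 667.
\bibitem{NH} G. Neugebauer and J. Hennig, \emph{Stationary two-black-hole configurations: a non-existence proof}, J. Geom. Phys. \textbf{62} (2012) 613.
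\bibitem{ADN} L. Andersson, M. Dahl and G. Nilsson, \emph{On the Geroch conjecture for toric gravitational instantons}, arXiv:2610.41875.
\bibitem{GKZ} F. Gesztesy, W. Karwowski and Z. Zhao, \emph{New types of soliton solutions}, Bull. Amer. Math. Soc. \textbf{27} (1992) 266.
\bibitem{HE} I. Hauser and F. J. Ernst, \emph{Proof of a generalized Geroch conjecture for the hyperbolic Ernst equation}, arXiv:gr-qc/0002049.
\bibitem{Al} G. A. Alekseev, \emph{Gravitational solitons and monodromy transform approach to solution of integrable reductions of Einstein equations}, arXiv:gr-qc/0001012.
\bibitem{BM} P. Breitenlohner and D. Maison, \emph{On the Geroch group}, Ann. Inst. H. Poincar\'e A \textbf{46} (1987) 215.
\bibitem{Gu} C.-H. Gu, \emph{On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space}, Comm. Pure Appl. Math. \textbf{33} (1980) 727.
\bibitem{Mon} V. Moncrief, \emph{Global properties of Gowdy spacetimes with $T^3\times\mathbb R$ topology}, Ann. Phys. \textbf{132} (1981) 87.
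\bibitem{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000) 1.
\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer (1993).
\bibitem{War} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968) 167.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some properties of fractional integrals. I}, Math. Z. \textbf{27} (1928) 565.
\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev, \emph{Fractional Integrals and Derivatives}, Gordon and Breach (1993).
\end{thebibliography}

\end{document}
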